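# Boundary layers and the Fokker–Planck limit of unbiased translocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the late-time law of the translocation coordinate from the many-body dynamics, without assuming Gaussian statistics or an effective one-dimensional equation. Two upper bounds on equilibrium fluctuations, one on the displacement and one on the force at a clamped pore, determine the translocation time and the boundary behavior of the surviving distribution. For subdiffusion exponent $\alpha$ and relaxation time $N^z$, the time scales as $N^{2+\sigma}$ with $\sigma=z(1-\alpha)$. The boundary exponent is $2/\alpha-1$ within $N^{\alpha z/2}$ monomers of an end, and $1$ farther away. The previously proposed value $1+\sigma$ is therefore correct only when $\alpha z=2$. For $\alpha z<2$ we also give conditions for convergence to a Fokker–Planck equation with no fitted parameter. All hypotheses are proved for a nonlinear two-branch memory model.

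---

The passage of a polymer through a pore is usually described by the number $s$ of monomers, out of $N$, that lie on one side. The first theories treated $s$ as an ordinary diffusion [1], but it is subdiffusive, $\langle\Delta s^2\rangle\sim t^\alpha$, up to the relaxation time $\tau\sim N^z$. For Rouse dynamics $z=1+2\nu$, and both $\alpha=2/z$ [2] and $\alpha=(1+\nu)/z$ [3] have been advocated. At late times the probability density function (PDF) of the surviving chains vanishes at the ends as $s^\phi$, with $\phi\simeq1.44$ in two dimensions [4].

There are two competing accounts of this singularity. Zoia, Rosso and Majumdar [5] modeled $s$ as a fractional Brownian motion and conjectured $\phi=2/\alpha-1$. Brandani, Baldovin, Orlandini and Stella [6] postulated a Fokker–Planck equation with

$$D(s,N)\propto\left[s^{-z}+(N-s)^{-z}\right]^{1-\alpha},\tag{1}$$

which gives a translocation time $N^{2+\sigma}$ and $\phi=1+\sigma$, where $\sigma=z(1-\alpha)$. Simulations of Gaussian models with tunable $\alpha$ did not settle the value of $\phi$ [7]. Rigorous work concerns persistence in front of one wall. The exponent for fractional Brownian motion is due to Molchan [8], there are extensions to other processes with stationary increments [9], and sharp fractional Brownian asymptotics were obtained in 2026 [10]. These results do not treat an interacting chain with two absorbing ends and a memory that depends on $s$ and $N$.

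Here we treat that situation for general reversible Langevin dynamics. From explicit equilibrium hypotheses we prove the time scaling of [6] and a boundary law that contains the exponent of [5]. We also identify the coefficient that must replace Eq. (1). The proofs are in the Supplemental Material.

Set $k_BT=1$. The configuration $X$ follows overdamped Langevin dynamics with generator $L=\Delta-\nabla U\cdot\nabla$ and equilibrium law $\pi\propto e^{-U}$. The metric is the friction matrix. The dimension is arbitrary, and $U$ may include excluded volume. The coordinate $s(X)\in[0,N]$ is smooth with $|\nabla s|\ge c$, and the dynamics is symmetric under the exchange of the two sides. Constants $c,C>0$ never depend on $N$.

Let $\Omega(s)$ be the equilibrium PDF of $s$, and let $\mu_s$ be $\pi$ conditioned on $s$. We assume

$$\Omega(u)\ge c\,\Omega(s)\ge c^2/N\qquad(0\le u\le s\le N/2).\tag{2}$$

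This holds for the usual entropic weight $\Omega\propto[(1+s)(1+N-s)]^{\gamma_1-1}$ with $0<\gamma_1\le1$.

Two stationary processes enter the hypotheses. The first is $X_t$, reflected at $s=0$ and $s=N$. The second is the *clamped* process $Y_t$, the Langevin dynamics on a level set of $s$ with equilibrium law $\mu_s$. Put $n=\nabla s/|\nabla s|^2$. The force fluctuation $F$ on the clamp is $\operatorname{div}n-n\cdot\nabla U$ minus its $\mu_s$-average. Its impulse and its autocorrelation are

$$I_s(t)=\int_0^tF(Y_u)\,du,\qquad K_s(t)=\langle F(Y_0)F(Y_t)\rangle .$$

Fix $0<\alpha<1$ and $z>0$ with $\alpha z\le2$, and put $\tau=N^z$ and $\xi=N^{\alpha z/2}$. The displacement scale $R$ and its inverse function $\theta$ are

$$R(t)=\begin{cases}t^{1/2}&t\le1,\\ t^{\alpha/2}&1\le t\le\tau,\\ (t/N^\sigma)^{1/2}&t\ge\tau,\end{cases}\qquad
\theta(s)=\begin{cases}s^2&s\le1,\\ s^{2/\alpha}&1\le s\le\xi,\\ N^\sigma s^2&s\ge\xi.\end{cases}$$

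Write $T_N=\theta(N)=N^{2+\sigma}$, and let $\|\cdot\|_k$ be the $L^k$ norm. The basic hypotheses, for all $k\ge2$, $t>0$ and $s$, are

$$\text{(H1)}\quad\|s(X_t)-s(X_0)\|_k\le C_kR(t),\qquad\qquad\text{(H2)}\quad\|I_s(t)\|_k\le C_k\,t/R(t).$$

For $k=2$ these are the estimates of the memory theory of [3], in which $K_s(t)\sim t^{-\alpha}$ up to time $\tau$. For larger $k$ they exclude multiscaling. Both are upper bounds, and neither refers to absorption.

Now absorb the process at the time $T$ when $s$ reaches $0$ or $N$. Let $\lambda$ and $\psi>0$ be the principal Dirichlet eigenvalue and eigenfunction of $-L$, with $\pi(\psi)=1$. The late-time PDF of the surviving chains is $q(s)=\Omega(s)\mu_s(\psi)$. From an equilibrium start the survival probability is asymptotic to $Ae^{-\lambda t}$, with $A=1/\pi(\psi^2)\le1$.

**Theorem 1.** *Assume (H1) and (H2). For every $\eta>0$ there are $c,C$ such that*

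$$cA^\eta\le\lambda T_N\le C,\tag{3}$$

*and, for all $0<s\le N/2$, with $\Lambda=N/(As)$,*

$$q(s)\le C\Lambda^\eta\,\frac{\lambda\,\theta(s)}{s},\qquad\int_0^sq(u)\,du\ge c\Lambda^{-\eta}\,\lambda\,\theta(s).\tag{4}$$

*If $A\ge N^{-C}$, the mean translocation time from equilibrium restricted to $|s-N/2|\le1$ is $N^{2+\sigma+o(1)}$.*

The amplitude $A$ is small only if the exponential tail is carried by rare configurations. Suppose $A\ge c$. Then $1/\lambda$ is of exact order $N^{2+\sigma}$, and the mass within $s$ monomers of an end is $\theta(s)/T_N$, up to arbitrarily small powers of $N/s$. Defining the local exponent by $\int_0^sq\sim s^{1+\phi}$, we obtain

$$\phi=\frac2\alpha-1\quad(1\ll s\ll\xi),\qquad\qquad\phi=1\quad(\xi\ll s\ll N).\tag{5}$$

If $\alpha z=2$, then $\xi=N$ and only the first regime exists. In this case $2/\alpha-1=1+\sigma=z-1$, so Theorem 1 proves the predictions of both [5] and [6]. Two-dimensional Rouse dynamics gives $\phi=3/2$. The value $\alpha\simeq0.81$ measured in [6] is close to this case.

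If $\alpha z<2$, then $1<1+\sigma<2/\alpha-1$, and $1+\sigma$ is the exponent of neither regime. It is instead the *mean* slope of $\ln[\theta(s)/s]$ against $\ln s$ between $s=1$ and $s=N$. For the two-dimensional exponents of [3], Eq. (5) gives $13/7$ below $\xi=N^{7/8}$ and $1$ above, whereas $1+\sigma=7/4$. Under our hypotheses, the scaling function of $s/N$ can be singular only if $\alpha z=2$.

When $\alpha z<2$ we have $\tau\ll T_N$, and a Markov description becomes possible. Its coefficient involves the Green–Kubo friction, familiar from slow coordinates and slow driving [11]:

$$\Gamma_N(s)=\mu_s(|n|^2)+\int_0^\infty K_s(t)\,dt .$$

Projection onto $s$ by conditional averages [12] retains only the bare mobility, which here is too large by a factor of order $N^\sigma$. Write $x=s/N$, and let $\nabla_\parallel$ be the gradient along a level set. We use three more hypotheses.

**(H3)** The clamped chain relaxes in time $C\tau$, that is, $\operatorname{Var}_{\mu_s}f\le C\tau\,\mu_s(|\nabla_\parallel f|^2)$.

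**(H4)** Locally uniformly in $(0,1)$, $N\Omega(xN)\to\omega(x)$ and $N^{-\sigma}\Gamma_N(xN)\to\Gamma(x)$. Here $\omega$ is a continuous probability density and $\Gamma\ge c$ is continuous.

**(H5)** For some lag $t_N$ with $\tau\le t_N=o(T_N)$,

$$\limsup_{N\to\infty}\;N^\sigma\frac{\langle\Delta s^2(t_N)\rangle}{2t_N}\le\int_0^1\frac{\omega}{\Gamma}\,dx .$$

The last condition is an Einstein relation for a single equilibrium average. The opposite inequality follows from the other hypotheses.

**Theorem 2.** *Assume $\alpha z<2$ and (H1)–(H5). Start from $\mu_{x_0N}$ and measure time in units of $T_N$. At every time $t>0$, the law of $x$ on the event of survival converges weakly to the solution of*

$$\partial_tp=\partial_x\left[\frac{\omega(x)}{\Gamma(x)}\,\partial_x\frac{p}{\omega(x)}\right],\qquad p(x,0)=\delta(x-x_0),\tag{6}$$

*with absorbing ends. The survival probability, the rescaled mean translocation time, $\lambda T_N$ and $Nq(xN)$ converge to their counterparts for Eq. (6), and $A$ has a positive limit. If $\omega\propto[x(1-x)]^{\gamma_1-1}$, the limit of $Nq(xN)$ is bounded above and below by multiples of $x$ near $x=0$.*

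Thus $D=1/\Gamma_N$. The hypotheses can all be checked in a Zwanzig-type model [13] in which each branch loses its memory at its own relaxation time. Take $N=2^J$, $\ell_j=2^j$ for $0\le j\le J$, $s_+=s$ and $s_-=N-s$. Let $b$ be a smooth nondecreasing function that equals $0$ below $1/2$ and $1$ above $1$. Each branch carries modes $y_{j\pm}$, with

$$U=-\ln\Omega(s)+\frac12\sum_{j,\pm}\ell_j^{-\alpha z}\,[y_{j\pm}-g_j(s_\pm)]^2,\qquad g_j(u)=\int_0^ub(v/\ell_j)\,dv .\tag{7}$$

Here $\Omega$ is the entropic weight given above. The friction is $1$ for $s$ and $\ell_j^\sigma$ for $y_{j\pm}$. Mode $j$ relaxes in time $\ell_j^z$ and is coupled to the pore only while its branch is longer than $\ell_j/2$. The coupling is therefore nonlinear.

**Theorem 3.** *For every $0<\alpha<1$ and $\alpha z\le2$, model (7) satisfies (H1)–(H4) and $A\ge c$. If $\alpha z<2$ it also satisfies (H5). Its friction obeys*

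$$c\,[s^\sigma+(N-s)^\sigma]\le\Gamma_N(s)\le C\,[s^\sigma+(N-s)^\sigma].\tag{8}$$

For this family Eqs. (3)–(5) hold unconditionally, and so does Eq. (6) when $\alpha z<2$. Equation (8) shows where Eq. (1) fails. The divergence in Eq. (1) comes from ending the subdiffusive stage as soon as the *shorter* branch has relaxed. However, the frictions of the two branches add, as they do in theories of driven translocation [14]. The longer branch keeps its memory, and $D$ remains of order $N^{-\sigma}$ at the ends.

In summary, equilibrium fluctuations of displacement and force determine the late stage of unbiased translocation. The singularity at the ends belongs to a layer of width $N^{\alpha z/2}$. It survives in the scaling limit only when this layer spans the whole chain.

---

# Supplemental Material

## I. Scope and limitations

Theorems 1 and 2 allow self-avoidance, but we do not prove their hypotheses for a self-avoiding chain, and we do not determine $\alpha$. Inertia is not treated. The lower bound in (4) is for the integrated PDF, and (4) determines exponents but not amplitudes.

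We take the configuration space connected and the coefficients smooth. We also require a discrete spectrum and no boundary terms in integrations by parts along level sets. This is the case for compact level sets without boundary and for model (7).

## II. Derivation of the boundary law

Write $\mathcal E(f)=\pi(|\nabla f|^2)$ and $B=\|\psi\|_2=A^{-1/2}$. By definition $R(t)\le\sqrt t$, the function $t/R(t)$ is increasing, and

$$\beta^2\theta(s)\le\theta(\beta s)\le\beta^{2/\alpha}\theta(s)\qquad(\beta\ge1).\tag{S1}$$

We use the Lyons–Zheng inequality [15]. For a stationary reversible diffusion and $k\ge2$,

$$\Big\|\sup_{u\le t}|f(X_u)-f(X_0)|\Big\|_k\le C_k\sqrt t\,\|\nabla f\|_k .\tag{S2}$$

Dyadic chaining applied to (H1), with $k>2/\alpha$, gives

$$\Big\|\sup_{u\le t}|s(X_u)-s(X_0)|\Big\|_k\le C_k\sum_{j\ge0}2^{j/k}R(2^{-j}t)\le C_k'R(t).\tag{S3}$$

Smaller $k$ follow from Jensen's inequality. Finally, for a test function $h$, integration by parts gives

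$$\pi\big(h(s)\,[\,n\cdot\nabla f+f(\operatorname{div}n-n\cdot\nabla U)]\big)=-\pi\big(h'(s)f\big).$$

Comparing with the case $f=1$ yields the standard identity

$$\frac{d}{ds}\mu_s(f)=\mu_s(n\cdot\nabla f)+\mu_s(fF).\tag{S4}$$

The proof combines a finite-time corrector with truncation of $\psi$ at all levels. These tools go back to Kipnis–Varadhan and Maz'ya, respectively [16]. The main step is the following estimate, whose constant does not depend on the dimension.

**Step 1: a differential inequality.** Let $0\le w\le1$ be locally Lipschitz with finite energy. Put $m(s)=\mu_s(w^2)$ and $\epsilon(s)=\mu_s(|\nabla w|^2)$. We claim that for all $t>0$, $0<\delta\le1$ and $k>2$,

$$|m'(s)|\le\frac{C_k\,\delta^{-1/k}}{R(t)}\,Z,\qquad Z=m(s)+t\,\epsilon(s)+\delta .\tag{S5}$$

Apply (S4) to $f=w^2$ and abbreviate $R=R(t)$. The first term is at most $C\sqrt{m\epsilon}\le CZ/\sqrt t\le CZ/R$.

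For the second term, let $L_s$ be the clamped generator and define

$$r(y)=\frac1t\,\mathbb E_yI_s(t),\qquad\chi(y)=\frac1t\int_0^t\mathbb E_yI_s(u)\,du .$$

Then $-L_s\chi=F-r$, so

$$\mu_s(w^2F)=2\mu_s(w\,\nabla_\parallel w\cdot\nabla_\parallel\chi)+\mu_s(w^2r).\tag{S6}$$

By (H2) and Jensen's inequality, $\|r\|_k\le C/R$ and $\|\chi\|_k\le Ct/R$. Since $Z\ge\delta$,

$$|\mu_s(w^2r)|\le Cm^{1-1/k}/R\le C\delta^{-1/k}Z/R .$$

To bound the gradient term, consider the martingale

$$M_t=\chi(Y_t)-\chi(Y_0)+I_s(t)-\int_0^tr(Y_u)\,du .$$

It satisfies $\|M_t\|_k\le Ct/R$, and its quadratic variation is $[M]_t=2\int_0^t|\nabla_\parallel\chi|^2(Y_u)\,du$. The Burkholder–Davis–Gundy and Doob inequalities give $\|[M]_t\|_{k/2}\le Ct^2/R^2$.

Let $W=\sup_{u\le t}w^2(Y_u)\le1$. By (S2) for the clamped process, $\mathbb EW\le C(m+t\epsilon)\le CZ$. Stationarity and Hölder's inequality now give

$$2t\,\mu_s(w^2|\nabla_\parallel\chi|^2)\le\mathbb E\big(W[M]_t\big)\le C(\mathbb EW)^{1-2/k}\frac{t^2}{R^2}\le C\delta^{-2/k}Z\,\frac{t^2}{R^2}.$$

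By Cauchy–Schwarz, the first term of (S6) is at most $C\delta^{-1/k}\sqrt{t\epsilon Z}/R\le C\delta^{-1/k}Z/R$. This proves (S5).

**Step 2: a trace inequality.** Suppose also that $w$ vanishes on the boundary $s=0$. Fix $s\le N/2$ and choose $t=\theta(\delta^{-1/k}s)$, so that the prefactor in (S5) equals $C_k/s$. Gronwall's lemma on $[0,s]$ gives

$$m(s)\le C\left[\frac ts\int_0^s\epsilon(u)\,du+\delta\right].$$

By (S1), $t\le\delta^{-2/(\alpha k)}\theta(s)$. By (2), $\Omega(s)\int_0^s\epsilon\le C\mathcal E(w)$. Taking $k$ large, we obtain for every $\eta>0$

$$\Omega(s)\,\mu_s(w^2)\le C_\eta\left[\delta^{-\eta}\,\frac{\theta(s)}s\,\mathcal E(w)+\delta\,\Omega(s)\right].\tag{S7}$$

**Step 3: upper bound on $q$ and lower bound on $\lambda$.** For $a>0$ let $w_a=\min\{1,(2\psi/a-1)_+\}$. The eigenvalue equation gives

$$\mathcal E(w_a)=\frac2a\,\pi(\nabla\psi\cdot\nabla w_a)=\frac{2\lambda}a\,\pi(\psi w_a)\le\frac{2\lambda}a\min\left\{1,\frac{2B^2}a\right\}.$$

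Moreover,

$$\mu_s(\psi)=\int_0^\infty\mu_s(\psi>a)\,da\le\delta+\int_\delta^\infty\mu_s(w_a^2)\,da .$$

Apply (S7) to $w_a$ with $\delta$ replaced by $\delta/(1+a)^2$. For $\eta<1/4$,

$$\int_\delta^\infty\frac{(1+a)^{2\eta}}a\min\left\{1,\frac{2B^2}a\right\}da\le C_\eta\left[\ln\frac1\delta+B^{4\eta}\right].$$

After renaming $\eta$, this yields, for all $\delta\le1/2$,

$$q(s)\le C_\eta\left[\Big(\frac B\delta\Big)^{\eta}\,\frac{\lambda\,\theta(s)}s+\delta\,\Omega(s)\right].\tag{S8}$$

Integrate over $(0,N/2)$. The left side gives $1/2$, and (S1) gives $\int_0^{N/2}\theta(s)\,ds/s\le T_N$. Choosing $\delta$ to be a small constant, we find $\lambda T_N\ge cB^{-\eta}$. This is the lower bound in (3). Together with (S1), it implies

$$\lambda\theta(s)\ge cB^{-1}(s/N)^{2/\alpha}\ge c\Lambda^{-2/\alpha}.\tag{S9}$$

Now take $\delta=\min\{1/2,\lambda\theta(s)\}$ in (S8). Then $B/\delta\le C\Lambda^{2/\alpha}$. Also $s\Omega(s)\le C$ by (2), so the last term of (S8) is at most $C\lambda\theta(s)/s$. The first bound in (4) follows.

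**Step 4: the opposite bounds.** From an equilibrium start, the spectral theorem, (2) and (S3) give

$$e^{-\lambda t}\ge\mathbb P_\pi(T>t)\ge\pi(N/4\le s\le3N/4)-C\,\frac{R(t)^2}{N^2}.$$

The right side is bounded below by a positive constant when $t$ is a small fixed multiple of $T_N$. Hence $\lambda T_N\le C$.

Next start from $\psi\pi$, under which $T$ is exponential with rate $\lambda$. A chain absorbed by time $t$ either starts within $s$ of an end or moves by at least $s$. Cauchy–Schwarz and (S3) give

$$1-e^{-\lambda t}\le2\int_0^sq+C_kB\,\big(R(t)/s\big)^k .$$

Take $t=\theta(s/\beta)$ with $\beta\ge1$. Since $\lambda t\le C$, the left side is at least $c\beta^{-2/\alpha}\lambda\theta(s)$. The last term is at most $C_k\Lambda\beta^{-k}$.

Set $\beta=\beta_0\Lambda^\eta$ and $k=2/\alpha+(1+2/\alpha)/\eta$. By (S9), a large constant $\beta_0$ makes the last term smaller than half of this lower bound. After renaming $\eta$, we obtain the second bound in (4).

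**Step 5: the mean time.** By (2), the initial density $\rho$ with respect to $\pi$ satisfies $\|\rho\|_2\le C\sqrt N$. Thus $\mathbb P(T>t)\le C\sqrt N e^{-\lambda t}$, and $\mathbb ET\le C\lambda^{-1}\ln N$.

By (S3), $\mathbb P(T\le t)\le C_k\sqrt N\,(R(t)/N)^k$. For $t=T_NN^{-\eta}$ and large $k$ this tends to zero. With (3), this completes the proof of Theorem 1. ∎

## III. Derivation of the Fokker–Planck limit

The argument is a convergence of quadratic forms in the sense of [17], which we carry out directly. Define

$$\mathcal E_*(u)=\int_0^1\frac\omega\Gamma\,u'^2\,dx .$$

Write $f_N\to u$ if $\pi\big([f_N-u(x)]^2\big)\to0$. By Scheffé's lemma, $N\Omega(xN)\to\omega$ in $L^1(0,1)$.

**Step 1: compactness and lower bound.** By (H3) there is a solution of $-L_s\chi=F$, and $\mu_s(|\nabla_\parallel\chi|^2)=\int_0^\infty K_s$. This integral equals $\lim_{t\to\infty}\langle I_s(t)^2\rangle/2t$, so (H2) gives $\Gamma_N\le CN^\sigma$.

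The vector $n$ is orthogonal to the level sets. Hence (S4) and Cauchy–Schwarz give

$$\Big|\frac d{ds}\mu_s(f)\Big|^2=\big|\mu_s\big((n+\nabla_\parallel\chi)\cdot\nabla f\big)\big|^2\le\Gamma_N(s)\,\mu_s(|\nabla f|^2).$$

With $u_N(x)=\mu_{xN}(f_N)$, this bound and (H3) imply

$$T_N\mathcal E(f_N)\ge\int_0^1\frac{N\Omega(xN)}{N^{-\sigma}\Gamma_N(xN)}\,u_N'^2\,dx,\qquad\pi\big([f_N-u_N(x)]^2\big)\le C\tau\,\mathcal E(f_N).\tag{S10}$$

The weight in the integral is at least $c$, and $\tau/T_N\to0$. Suppose that $\pi(f_N^2)+T_N\mathcal E(f_N)$ is bounded. Then $u_N$ is bounded in $H^1(0,1)$. Along a subsequence, $u_N\to u$ uniformly and weakly in $H^1$, and

$$f_N\to u,\qquad\liminf T_N\mathcal E(f_N)\ge\mathcal E_*(u).\tag{S11}$$

If $f_N$ vanishes at the ends, so does $u$. In that case (S10) also gives $\pi(f_N^2)\le CT_N\mathcal E(f_N)$.

**Step 2: a matching upper bound.** Put $t=t_N$ and $\Delta x=x_t-x_0$ for the reflected stationary process, whose semigroup we call $P_t$. By (H1),

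$$\mathbb E\sup_{u\le t}|x_u-x_0|^k\le C_k(t/T_N)^{k/2}.\tag{S12}$$

The measures $\frac{T_N}{2t}\mathbb E[\Delta x^2;\,x_0\in dx]$ have bounded mass. Let $\zeta$ be any weak limit point. For $v\in C^2[0,1]$, Taylor's formula and (S12) with $k=3$ give, along the corresponding subsequence,

$$\frac{T_N}t\,\pi\big(v\,(1-P_t)v\big)=\frac{T_N}{2t}\,\mathbb E[v(x_t)-v(x_0)]^2\longrightarrow\int v'^2d\zeta .$$

Take $f_N=P_{t/2}v$. For $a\ge0$ we have $ae^{-at}\le(1-e^{-at})/t$ and $(1-e^{-at/2})^2\le1-e^{-at}$. The spectral theorem then gives

$$t\,\mathcal E(f_N)\le\pi\big(v(1-P_t)v\big),\qquad\pi\big([f_N-v]^2\big)\le\pi\big(v(1-P_t)v\big)\to0 .\tag{S13}$$

By (S11), $\mathcal E_*(v)\le\int v'^2d\zeta$ for every $v$. Hence $\zeta\ge(\omega/\Gamma)\,dx$, which is the inequality opposite to (H5). By (H5) the total masses agree, so $\zeta=(\omega/\Gamma)\,dx$.

Now let $v\in C_c^2(0,1)$, and repeat (S13) with the absorbed semigroup $P^D_t$. By (S12) with $k=4$,

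$$\big|\pi\big(v(P_t-P_t^D)v\big)\big|\le C_v(t/T_N)^2=o(t/T_N).$$

Thus $f_N=P^D_{t/2}v$ vanishes at the ends and satisfies

$$f_N\to v,\qquad\limsup T_N\mathcal E(f_N)\le\mathcal E_*(v).\tag{S14}$$

Such $v$ are dense in $\{u\in H_0^1:\mathcal E_*(u)<\infty\}$. To see this, approximate $u'$ in $L^2(\omega\,dx/\Gamma)$ and correct its mean. The mean is a continuous functional because $\omega/\Gamma\ge c$.

**Step 3: convergence.** Let $L^D$ be the absorbed generator, and let $\mathcal L=\omega^{-1}\partial_x(\omega\Gamma^{-1}\partial_x)$ with Dirichlet conditions. Suppose $h_N\to h$, with $h$ continuous. The function $(1-T_NL^D)^{-1}h_N$ minimizes

$$T_N\mathcal E(f)+\pi(f^2)-2\pi(h_Nf).$$

By (S11) and (S14), each of its limit points minimizes the limiting functional. It therefore converges to $(1-\mathcal L)^{-1}h$.

Iteration gives convergence for polynomials in the resolvent. Weierstrass approximation then gives $P^D_{tT_N}h\to e^{t\mathcal L}h$. Since $T_N\mathcal E(P^D_{tT_N}h)\le C/t$, Step 1 shows that

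$$\mu_{x_0N}\big(P^D_{tT_N}h\big)\to\big(e^{t\mathcal L}h\big)(x_0)$$

uniformly in $x_0$. This is Eq. (6) in weak form, and $h=1$ gives the survival probability.

The same minimization argument applied to $T_N\mathcal E(f)-2\pi(f)$ gives the mean time. Applied to the Rayleigh quotient, it gives $\lambda T_N\to\lambda_*$ and $\psi/B\to\psi_*$, where $(\lambda_*,\psi_*)$ is the normalized principal eigenpair of $-\mathcal L$. Consequently $A\to(\int\omega\psi_*)^2>0$, and $Nq(xN)\to\omega\psi_*/\int\omega\psi_*$ locally uniformly.

Finally, $(\omega\psi_*'/\Gamma)'=-\lambda_*\omega\psi_*$ and $\psi_*'(1/2)=0$. So $\omega\psi_*'/\Gamma$ has a finite positive limit at $x=0$. Because $c\le\Gamma\le C$, the product $\omega\psi_*$ is comparable to $\omega(x)\int_0^xdy/\omega(y)$. For the stated $\omega$ this is comparable to $x$. ∎

## IV. Verification for the two-branch model

Under $\pi$, the variables $\tilde y_{j\pm}=y_{j\pm}-g_j(s_\pm)$ are independent centered Gaussians of variance $\ell_j^{\alpha z}$, independent of $s$.

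**The clamped chain.** At fixed $s$ the $\tilde y_{j\pm}$ are Ornstein–Uhlenbeck processes with relaxation times $\ell_j^z\le\tau$. This gives (H3). The force is $F=\sum_{j,\pm}\pm\,\ell_j^{-\alpha z}b(s_\pm/\ell_j)\,\tilde y_{j\pm}$, so

$$K_s(t)=\sum_{j,\pm}\ell_j^{-\alpha z}\,b(s_\pm/\ell_j)^2\,e^{-t/\ell_j^z},\qquad\Gamma_N(s)=1+\sum_{j,\pm}\ell_j^\sigma\,b(s_\pm/\ell_j)^2 .$$

Summing the geometric series gives (8). It also gives (H4), with

$$\Gamma(x)=\sum_{i\ge0}2^{-i\sigma}\left[b(2^ix)^2+b(2^i(1-x))^2\right].\tag{S15}$$

Similarly,

$$\langle I_s(t)^2\rangle\le4t\sum_j\ell_j^{-\alpha z}\min\{t,\ell_j^z\}\le C\,t^2/R(t)^2 .$$

Since $I_s(t)$ is Gaussian, (H2) follows for all $k$.

**The displacement.** For $t\le1$, (H1) is (S2) with $f=s$. For $t\ge1$, choose $\ell_j\le N/2$ with $\ell_j^z$ comparable to $\min\{t,\tau\}$.

The function $h_j(s)=g_j(s)-g_j(N-s)$ has derivative in $[1,2]$ on the whole real line. Define $\hat s=h_j^{-1}(y_{j+}-y_{j-})$. Then

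$$|\hat s-s|\le|\tilde y_{j+}-\tilde y_{j-}|,\qquad|\nabla\hat s|^2\le2\ell_j^{-\sigma}.$$

Applying (S2) to $\hat s$ gives

$$\|s(X_t)-s(X_0)\|_k\le C_k\left(\ell_j^{\alpha z/2}+\sqrt t\,\ell_j^{-\sigma/2}\right)\le C_k'R(t).$$

**The amplitude.** In the coordinates $(s,\tilde y)$ the law $\pi$ is a product. We use three standard facts about logarithmic Sobolev inequalities [18]:

- A Gaussian of variance $V$ has constant $2V$.
- A density bounded below by $c/N$ on $[0,N]$ has constant at most $CN^2$, by the Bobkov–Götze criterion.
- The inequality tensorizes.

By Cauchy–Schwarz, the derivative in $s$ at fixed $\tilde y$ satisfies $|\partial_sf|^2\le\Gamma_N|\nabla f|^2$. Therefore

$$\operatorname{Ent}_\pi(f^2)\le C(N^{2+\sigma}+\tau)\,\mathcal E(f)\le CT_N\,\mathcal E(f).$$

Jensen's inequality and $\pi(\psi)=1$ give $\operatorname{Ent}_\pi(\psi^2)\ge B^2\ln B^2$. Since $\mathcal E(\psi)=\lambda B^2$, the upper bound in (3) yields $\ln B^2\le C\lambda T_N\le C'$. Hence $A\ge c$.

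**The Einstein relation.** Let $\alpha z<2$ and fix $i_0\ge1$. Collect the variables $y_{j\pm}/N$ with $i=J-j\le i_0$ into a vector $V$, and give its components the metric weights $2^{-i\sigma}$. The friction metric on these modes is $N^{2+\sigma}$ times this one.

Given $s=xN$, the mean of $V$ is a curve $\hat g(x)$ that does not depend on $N$. Its components are $\int_0^xb(2^iu)\,du$ and $\int_0^{1-x}b(2^iu)\,du$. The curve is smooth and injective. Its squared speed is $\Gamma^{(i_0)}(x)\ge c$, the sum (S15) truncated at $i_0$.

Extend the curve slightly beyond its ends. Choose a smooth compactly supported function $\Pi$ that, near the original curve, equals the parameter of the nearest point. Then

$$\Pi(\hat g(x))=x,\qquad|\nabla\Pi(\hat g(x))|^2=1/\Gamma^{(i_0)}(x).$$

The vector $V-\hat g(x)$ is Gaussian of size $O(\xi/N)\to0$. Hence $\hat s=N\Pi(V)$ satisfies

$$\|\hat s-s\|_2\le C_{i_0}\xi,\qquad N^\sigma\mathcal E(\hat s)\to\int_0^1\frac{\omega}{\Gamma^{(i_0)}}\,dx .$$

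By the spectral theorem, $\|\hat s(X_t)-\hat s(X_0)\|_2^2\le2t\,\mathcal E(\hat s)$. Thus

$$\langle\Delta s^2(t)\rangle^{1/2}\le2C_{i_0}\xi+\sqrt{2t\,\mathcal E(\hat s)} .$$

Take $\tau\ll t_N\ll T_N$. The first term is then negligible, because $\xi^2=\tau N^{-\sigma}$. Letting $N\to\infty$ and then $i_0\to\infty$ proves (H5), and with it Theorem 3. ∎

## References

[1] W. Sung and P. J. Park, Phys. Rev. Lett. **77**, 783 (1996); M. Muthukumar, J. Chem. Phys. **111**, 10371 (1999).

[2] J. Chuang, Y. Kantor and M. Kardar, Phys. Rev. E **65**, 011802 (2001).

[3] D. Panja, G. T. Barkema and R. C. Ball, arXiv:cond-mat/0703404; D. Panja and G. T. Barkema, J. Chem. Phys. **132**, 014902 (2010).

[4] C. Chatelain, Y. Kantor and M. Kardar, Phys. Rev. E **78**, 021129 (2008).

[5] A. Zoia, A. Rosso and S. N. Majumdar, Phys. Rev. Lett. **102**, 120602 (2009).

[6] G. Brandani, F. Baldovin, E. Orlandini and A. L. Stella, arXiv:1309.7870.

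[7] A. Amitai, Y. Kantor and M. Kardar, arXiv:0910.1174.

[8] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[9] F. Aurzada, N. Guillotin-Plantard and F. Pène, Stochastic Process. Appl. **128**, 1750 (2018).

[10] C. Mönch, arXiv:2607.21374; E. Hashorva and S. Novikov, arXiv:2612.33510.

[11] A. Berezhkovskii and A. Szabo, J. Chem. Phys. **135**, 074108 (2011); D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. **108**, 190602 (2012).

[12] F. Legoll and T. Lelièvre, Nonlinearity **23**, 2131 (2010); W. Zhang, C. Hartmann and C. Schütte, Faraday Discuss. **195**, 365 (2016).

[13] R. Zwanzig, J. Stat. Phys. **9**, 215 (1973).

[14] J. Sarabadani and T. Ala-Nissila, arXiv:1803.08143.

[15] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[16] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); V. Maz'ya, *Sobolev Spaces* (Springer, 2011).

[17] K. Kuwae and T. Shioya, Commun. Anal. Geom. **11**, 599 (2003).

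[18] L. Gross, Am. J. Math. **97**, 1061 (1975); S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).
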